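\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\norm[1]{\Vert #1 \Vert}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}

\begin{document}

\title{On subtracting the exponents of an\\ $(m,p)$-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffmann, Mackey and \'O Searc\'oid proved that, for a non-isometric
$(m,p)$-isometry $T$, the pairs $(\mu,q)$ which make $T$ a strict
$(\mu,q)$-isometry form a single progression $(k(m_0-1)+1,kp_0)$,
$k=1,2,\dots$. We give a short, self-contained proof. It rests on the
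observation that one division of polynomials subtracts one admissible
exponent from another. We also shorten the proof of their renorming
theorem for $(m,\infty)$-isometries.
\end{abstract}

{\bf Keywords:}\ Banach space, $(m,p)$-isometry, $(m,\infty)$-isometry,
polynomial sequence

\section{Introduction}

Let $X\neq\{0\}$ be a real or complex Banach space and write $B(X)$ for
its bounded linear operators. Put $\N:=\{0,1,2,\dots\}$ and
$\N^+:=\{1,2,\dots\}$. Given $m\in\N^+$ and $p\in(0,\infty)$, one says
that $T\in B(X)$ is an \emph{$(m,p)$-isometry} when
\begin{align}\label{def}
  \sum_{k=0}^{m}(-1)^{k}\binom{m}{k}\norm{T^{k}x}^{p}=0,
  \quad \forall x\in X.
\end{align}
It is a \emph{strict} $(m,p)$-isometry when, in addition, \eqref{def}
fails with $m-1$ in place of $m$. The Hilbert space case with $p=2$ is
that of the $m$-isometries of Agler and Stankus \cite{as}. Sid Ahmed
\cite{sa} and Botelho \cite{bo} carried the notion to Banach spaces,
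Bayart \cite{ba} admitted all $p\geq1$, and Hoffmann, Mackey and
\'O Searc\'oid \cite{hmo} all $p>0$.

One operator can satisfy \eqref{def} for several exponents, as the
following example from \cite{sa,hmo} illustrates.

\begin{Example}\label{jordan}
Define $T(x_1,x_2):=(x_1+x_2,x_2)$ on Euclidean $\mathbb{C}^2$. Then
\eqref{def} holds for $(m,p)=(3,2)$ and for $(m,p)=(5,4)$, but for no
pair with $p=1$ or $p=3$.
\end{Example}

The main theorem of \cite{hmo}, Theorem 4.9 there, explains this pattern.
If $T$ is a strict $(m,p)$-isometry with $m>1$, then there are $m_0>1$ and
$p_0>0$ such that the pairs for which $T$ is strict are exactly
$(k(m_0-1)+1,kp_0)$, $k\in\N^+$. We reprove it as Theorem~\ref{main}.

The original proof first treats a single sequence
$(\norm{T^nx})_{n\in\N}$. From two polynomials which interpolate powers of
this sequence it extracts a root, whose degree is the greatest common
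divisor of their degrees \cite[Lemma 4.2]{hmo}. These degrees depend on
$x$. So the space is partitioned by degree, the partitions for different
exponents are matched, and an arithmetical argument shows that the pieces
lead to the same new exponent
\cite[Lemma 4.4, Theorem 4.5, Corollaries 4.6 and 4.7]{hmo}. The
classification for a single sequence reappears in the survey \cite{bmn},
and Mackey \cite{ma} has used polynomials to simplify results on powers
and products for a fixed exponent. We know of no earlier simplification of
the theorem for operators.

Here we divide one interpolating polynomial by the other instead. This
leads from exponents $p<q$ to the exponent $q-p$, which does not involve
$x$, so that no roots, greatest common divisors or partitions are needed.
Three elementary ingredients come from \cite{hmo} and are proved again
below: the description by polynomials (Remark 3.6 there), the comparison
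of their growth (Proposition 4.1) and the comparison of their zeros (proof
of Lemma 4.2). The last section deals with the other principal result of
\cite{hmo}, which concerns $p=\infty$.

\section{Preliminaries}

We need only the following known fact; see \cite[Proposition 2.1]{ba} and
\cite[Remark 3.6]{hmo}. The proof is the classical one by Newton's
formula, as in \cite{bmn}.

\begin{Proposition}\label{poly}
$T\in B(X)$ is an $(m,p)$-isometry if, and only if, for each non-zero
$x\in X$ there is a real polynomial $P$ of degree less than $m$ with
$P(n)=\norm{T^nx}^p$ for all $n\in\N$.
\end{Proposition}
\begin{proof}
For a real sequence $a$ put $(\Delta a)_n:=a_{n+1}-a_n$. Since $I+\Delta$
is the shift, the binomial theorem gives
\begin{align*}
  (\Delta^ma)_n=\sum_{k=0}^m(-1)^{m-k}\binom mk a_{n+k},
  \qquad
  a_n=\sum_{k\geq0}\binom nk(\Delta^ka)_0 .
\end{align*}
Take $a_n=\norm{T^nx}^p$. By the first formula, equation \eqref{def} at
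the vector $T^nx$ says that $(\Delta^ma)_n=0$. So $T$ is an
$(m,p)$-isometry exactly when $\Delta^ma=0$ for every $x\neq0$. If
$\Delta^ma=0$, the second formula displays $a_n$ as a polynomial in $n$ of
degree less than $m$. The converse holds because $\Delta$ annihilates
constants and lowers the degree of every other polynomial.
\end{proof}

\begin{Notation}
Fix $T\in B(X)$, and let $E$ be the set of those $p\in(0,\infty)$ for
which $T$ is an $(m,p)$-isometry for some $m$. For $p\in E$ and $x\neq0$,
let $P_{p,x}$ be the unique polynomial with $P_{p,x}(n)=\norm{T^nx}^p$ on
$\N$, and put
\begin{align*}
  d(p):=\max_{x\neq0}\,\deg P_{p,x}\in\N .
\end{align*}
\end{Notation}

Proposition \ref{poly} shows that this maximum exists and that
\begin{align}\label{strict}
  T \text{ is a strict $(\mu,q)$-isometry}
  \iff q\in E \text{ and } \mu=d(q)+1 .
\end{align}
Note also that $P_{p,x}$ is strictly positive on $\N$. Indeed, if
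$T^nx=0$, then $P_{p,x}$ vanishes at all integers $k\geq n$, hence
identically, whereas $P_{p,x}(0)=\norm x^p>0$.

\section{Exponents of $(m,p)$-isometries}

In view of \eqref{strict}, we have to find the function $d$ and the set
$E$. There is one lemma for each.

\begin{Lemma}\label{growth}
If $p,q\in E$, then $p\,d(q)=q\,d(p)$.
\end{Lemma}
\begin{proof}
For $x\neq0$ we have $P_{q,x}(n)^p=P_{p,x}(n)^q$ on $\N$. Comparing the
orders of growth of the two sides as $n\to\infty$ gives
$p\deg P_{q,x}=q\deg P_{p,x}$. Now take the maximum over $x$.
\end{proof}

\begin{Lemma}\label{subtract}
Let $p\in E$.
\begin{enumerate}[(i)]
  \item If $k\in\N^+$, then $kp\in E$.
  \item If $q\in E$, $q>p$ and $q/p$ is rational, then $q-p\in E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We check the condition of Proposition \ref{poly}. Let $x\neq0$ and
$P:=P_{p,x}$.

(i) The polynomial $P^k$ has degree at most $k\,d(p)$, and its value at
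$n\in\N$ is $\norm{T^nx}^{kp}$.

(ii) Let $Q:=P_{q,x}$ and write $q/p=v/u$ with integers $v>u>0$. The
polynomials $Q^u$ and $P^v$ agree on $\N$, so they are equal. A complex
zero of $P$ of multiplicity $j$ is therefore a zero of $Q$ of multiplicity
$jv/u>j$. Hence the real rational function $Q/P$ is a polynomial. It has
degree at most $d(q)$ and, as $P(n)>0$, its value at $n\in\N$ is
$\norm{T^nx}^{q-p}$.
\end{proof}

What remains is the argument by which one finds the subgroups of
$\mathbb{Z}$.

\begin{Theorem}[{\cite[Theorem 4.9]{hmo}}]\label{main}
Let $m>1$ and $p\in(0,\infty)$, and let $T\in B(X)$ be a strict
$(m,p)$-isometry. There are an integer $m_0>1$ and a real number $p_0>0$
such that the pairs $(\mu,q)$ for which $T$ is a strict $(\mu,q)$-isometry
are precisely
\begin{align*}
  \big(k(m_0-1)+1,\;kp_0\big),\qquad k\in\N^+ .
\end{align*}
\end{Theorem}
\begin{proof}
Put $c:=d(p)/p=(m-1)/p>0$. By Lemma \ref{growth}, $d(q)=cq$ for all
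$q\in E$, so that $cE\subseteq\N^+$. Thus $E$ has a least element $p_0$,
and the ratio of any two of its elements is rational.

Given $q\in E$, subtract $p_0$ from it repeatedly, for as long as the
result is positive. By Lemma \ref{subtract}(ii) we never leave $E$. We end
in $(0,p_0]$, hence at $p_0$, so $q$ is a multiple of $p_0$. Together with
Lemma \ref{subtract}(i), this gives $E=\{kp_0\mid k\in\N^+\}$.

Finally, let $m_0:=d(p_0)+1=cp_0+1>1$. Then $d(kp_0)=k(m_0-1)$, and
\eqref{strict} completes the proof.
\end{proof}

\begin{Remark}
The greatest common divisor rule \cite[Corollary 4.7]{hmo}, on which the
original proof depends, is now a consequence: if two strict pairs
correspond to the indices $j$ and $k$ in Theorem \ref{main}, take the pair
with index $\gcd(j,k)$.
\end{Remark}

\begin{Remark}
Of the linearity and continuity of $T$ we have used only that $T0=0$. With
$\operatorname{dist}(T^nx,T^ny)$, $x\neq y$, in place of $\norm{T^nx}$,
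$x\neq0$, the same proof applies to the $(m,p)$-isometries of metric
spaces introduced by Berm\'udez, Martin\'on and M\"uller \cite{bmm}.
\end{Remark}

We can now verify the claims made in Example \ref{jordan}.

\begin{Example}
For that operator, $\norm{T^nx}^2=|x_1+nx_2|^2+|x_2|^2$. So $2\in E$ and
$d(2)=2$, whence $E\subseteq\N^+$ by Lemma \ref{growth}. The vector
$x=(0,1)$ gives $n^2+1$, which is not the square of a polynomial, so
$1\notin E$. Therefore $p_0=2$, $m_0=3$, and the strict pairs are
$(2k+1,2k)$, $k\in\N^+$.
\end{Example}

\section{Renorming $(m,\infty)$-isometries}

The following limiting form of \eqref{def} was introduced in \cite{hmo}.

\begin{Definition}
Let $m\in\N^+$. We say that $T\in B(X)$ is an
\emph{$(m,\infty)$-isometry} when
\begin{align}\label{inf}
  \max_{\substack{0\leq k\leq m\\ k\text{ even}}}\norm{T^kx}
  =\max_{\substack{0\leq k\leq m\\ k\text{ odd}}}\norm{T^kx},
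  \quad\forall x\in X.
\end{align}
\end{Definition}

In \cite{hmo} the next theorem is deduced from a characterisation of the
whole sequence $(\norm{T^nx})_{n\in\N}$ (Lemma 5.3 and Corollary 5.4
there). Both the norm below and the observation that the maximum is
attained twice are taken from that paper. Our only addition is that a
single use of this observation suffices.

\begin{Theorem}[{\cite[Theorem 5.2]{hmo}}]
Every $(m,\infty)$-isometry $T\in B(X)$ is an isometry for some equivalent
norm on $X$.
\end{Theorem}
\begin{proof}
Put $|x|:=\max_{0\leq k<m}\norm{T^kx}$ and
$C:=\max_{0\leq k<m}\norm{T^k}$. Then $|\cdot|$ is a maximum of seminorms
and $\norm x\leq|x|\leq C\norm x$, so it is an equivalent norm. By
\eqref{inf}, the largest number in the list
\begin{align*}
  \norm x,\ \norm{Tx},\ \dots,\ \norm{T^mx}
\end{align*}
occurs in two different places, so it survives the deletion of any one
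entry. Deleting the last entry shows that it equals $|x|$, and deleting
the first shows that it equals $|Tx|$.
\end{proof}

\end{document}
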